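\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title{\large The existence and the smallest order of perfect magic hypercubes\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-.3in}
\begin{abstract}
A \emph{perfect magic hypercube} of order $n$ and dimension $d$ is an $n\times\cdots\times n$ array whose orthogonal lines, great diagonals, and diagonals of slices of every dimension all have one common sum. It is \emph{normal} if its entries are $1,\dots,n^d$. The classical constructions that work in all dimensions require $n\ge 2^d$ and apply only to special values of $n$.

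We prove that a normal perfect magic hypercube of dimension $d$ exists for every order $n\ge48d^2$, and that for $d\ge3$ the smallest possible order lies between $d+2$ and $2d+2$. When $n$ is a power of $2$, such a hypercube exists if and only if $d\le n-2$. If the entries are only required to be distinct integers, we solve the existence problem completely: the possible orders are the even $n\ge d+2$ and the odd $n\ge 2d-1$. At the extreme even order $n=d+2$, the arrays that can occupy the corners of a perfect magic hypercube are exactly the face-magic hypercubes recently introduced by Bhargava.
\end{abstract}

\section{Introduction}

A \emph{line} in an $n\times\cdots\times n$ ($d$-fold) grid is a set of $n$ positions along which each coordinate stays constant, increases in steps of $1$, or decreases in steps of $1$. These are the $\frac12\bigl((n+2)^d-n^d\bigr)$ winning lines of $d$-dimensional tic-tac-toe. A \emph{perfect magic hypercube} of order $n$ and dimension $d$ is an array of numbers on this grid whose lines all have the same sum. It is \emph{normal} if its entries are $1,\dots,n^d$. (Some authors say \emph{strictly magic}, and reserve ``perfect'' for the \emph{Nasik} hypercubes, in which the broken diagonals are magic too.) In our theorems we always assume that $n\ge2$ and $d\ge2$.

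For which $n$ and $d$ does a normal perfect magic hypercube exist? If only the orthogonal lines and great diagonals are required to be magic, then every order $n\ge3$ occurs in every dimension, as shown by Trenkler~\cite{Trenkler}. The remaining diagonals change the problem considerably, even for $d=3$. Fermat's cube of order $4$, from 1640, is magic on $64$ of its $76$ lines, and Schroeppel~\cite{HAKMEM} proved in 1972 that all $76$ cannot be achieved. Perfect cubes of order $7$ were known in the nineteenth century, those of order $4m$ with $m\ge7$ odd were constructed by Alspach and Heinrich~\cite{AH} in 1981, and one of order $5$ was found only in 2003, by Trump and Boyer; see \cite{Gardner,MathWorld} for this history.

In arbitrary dimension, examples come from Planck's Nasik hypercubes~\cite{Planck}, whose smallest order is $2^d$, and from the linear algebra over finite rings of Derksen, Eggermont, and van den Essen~\cite[\S4]{DEE}. These methods place arithmetic conditions on $n$, and both require $n\ge2^d$. This barrier is a natural one: any two of the $2^d$ corners lie on a common line, so an auxiliary array that is Latin on every line must use at least $2^d$ symbols. Further examples in small dimensions have been published on the web, notably by Nakamura~\cite{Nakamura}, and we claim no priority for any individual small case. However, we know of no earlier proof that all large orders occur in every dimension, and of no earlier bound for the smallest order that is subexponential in $d$.

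Our main theorem shows that every order occurs from a quadratic threshold onward.

\begin{theorem}\label{thm:main}
A normal perfect magic hypercube of dimension $d$ exists for every even order $n\ge8d^2$ and for every odd order $n\ge48d^2$.
\end{theorem}

\noindent
In particular, the prime orders and the singly even orders are covered. The construction is explicit.

\subsection*{\normalsize The Smallest Order}

Schroeppel's argument for the cube of order $4$ uses only that the entries are distinct, as does his proof~\cite{HAKMEM} that there is no perfect tesseract of order $5$. We determine all obstructions of this kind. The answer depends on the parity of the order.

\begin{theorem}\label{thm:distinct}
A perfect magic hypercube of order $n$ and dimension $d$ whose entries are distinct positive integers exists if and only if
\begin{itemize}
\item[\rm(a)] $n$ is even and $n\ge d+2$; or
\item[\rm(b)] $n$ is odd and $n\ge 2d-1$.
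\end{itemize}
In all other cases, every perfect magic hypercube with complex entries has a repeated entry.
\end{theorem}

The bound in (a) is attained by normal hypercubes in infinitely many dimensions.

\begin{theorem}\label{thm:two}
If $n$ is divisible by a power of $2$ that is at least $d+2$, then there exists a normal perfect magic hypercube of order $n$ and dimension $d$. In particular, one of order $2^k$ exists if and only if $d\le 2^k-2$.
\end{theorem}

\begin{corollary}\label{cor:least}
For $d\ge3$, the smallest order $\nu(d)$ of a normal perfect magic hypercube of dimension $d$ satisfies
\[
d+2\;\le\;\nu(d)\;\le\;2d+2 .
\]
Moreover, $\nu(2^k-3)=\nu(2^k-2)=2^k$ for every $k\ge3$.
\end{corollary}

Thus order $16$, which the Nasik construction needs for dimension $4$, in fact accommodates dimension $14$ and no more. Order $8$ accommodates dimension $6$, by the following formula. Let $H$ be the permutation of $\{0,\dots,7\}$ that fixes $0,1,2,3$ and reverses $4,5,6,7$, with its argument read modulo $8$. In position $(p_1,\dots,p_6)\in\{0,\dots,7\}^6$, place the number
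\begin{equation}\label{eq:eight}
1+H(\Sigma)+\sum_{j=2}^6 8^{j-1}H\bigl(\Sigma+H(p_j)\bigr),\qquad\text{where }\ \Sigma=H(p_1)+\cdots+H(p_6).
\end{equation}
Each of $1,\dots,8^6$ then occurs once, and each of the $368928$ lines sums to $1048580$. One face of this hypercube is shown in Figure~\ref{fig:face}.

\begin{figure}[htb]
\centering\small
\begin{tabular}{|r|r|r|r|r|r|r|r|}\hline
1&37458&74939&112364&149805&187262&224663&262088\\\hline
37450&74907&112372&262120&33&149813&187230&224655\\\hline
74899&112380&262128&224647&37442&41&149821&187222\\\hline
112348&262136&224679&187214&74891&37474&49&149789\\\hline
149797&9&37466&74931&187254&224671&262096&112356\\\hline
187246&149765&17&37498&224703&262104&112324&74923\\\hline
224695&187238&149773&25&262112&112332&74915&37490\\\hline
262144&224687&187206&149781&112340&74883&37482&57\\\hline
\end{tabular}
\caption{The face $p_3=p_4=p_5=p_6=0$ of the normal perfect magic hypercube (\ref{eq:eight}) of order $8$ and dimension $6$. By Theorem~\ref{thm:distinct}, the order cannot be lowered and the dimension cannot be raised.}
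\label{fig:face}
\end{figure}

\subsection*{\normalsize The Corners, and Bhargava's Magic-Faced Hypercubes}

Our starting point was the recent work of Bhargava~\cite{Bhargava}. He calls a $2\times\cdots\times2$ array \emph{face-magic} if its $2\times2$ faces all have the same sum, and \emph{magic-faced} if in addition its entries are $1,\dots,2^d$. By classifying these arrays, he constructs and enumerates the most-perfect hypercubes of order $4$ in every dimension. He also shows that, in dimension at least $3$, the diagonals of the two-dimensional slices of these hypercubes are never all magic~\cite[\S6.1]{Bhargava}. The theorems above say how far the order must be raised before every diagonal can be made magic. At the first even order where this becomes possible, Bhargava's arrays reappear.

\begin{theorem}\label{thm:corners}
Let $d$ be even. A $d$-dimensional $2\times\cdots\times2$ array of complex numbers is the array of corners of a perfect magic hypercube of order $d+2$ if and only if it is face-magic.
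\end{theorem}

\noindent
The construction behind Theorem~\ref{thm:two} is closely related to his as well. We take the linear forms modulo $2$ that give the binary digits of a magic-faced hypercube, and read them modulo $n$.

\subsection*{\normalsize Methods and Organization}

Section~\ref{sec:null} introduces \emph{null} hypercubes, those whose line sums all vanish, along with a system of coordinates for even orders in which the slope of a diagonal no longer matters. In Section~\ref{sec:distinct}, we expand an identity expressing the pigeonhole principle to obtain relations that hold in every null hypercube. Together with explicit null hypercubes of product form, these relations give Theorems~\ref{thm:distinct} and~\ref{thm:corners}.

Section~\ref{sec:normal} treats normal hypercubes. We first prove Theorem~\ref{thm:two} and Corollary~\ref{cor:least}. We then deduce Theorem~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:lemmas}. The second of these is the heart of the paper. It produces, for an arbitrary large order, a null hypercube whose entries are sixth roots of unity, by a procedure that reads the coordinates of a position one at a time and regroups the index set as it goes. Section~\ref{sec:future} discusses broken diagonals and the orders that remain undecided.

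\section{Null hypercubes and a convenient system of coordinates}\label{sec:null}

We index each axis by the $n$-element set
\[
X=\Bigl\{-\tfrac{n-1}2,\,-\tfrac{n-3}2,\,\dots,\,\tfrac{n-1}2\Bigr\},
\]
and regard a hypercube as a function $A:X^d\to\C$. A line is specified by a nonempty set $S\subseteq\{1,\dots,d\}$ of \emph{moving} coordinates, a sign $\epsilon_i=\pm1$ for each $i\in S$, and a constant $c_i\in X$ for each $i\notin S$. It consists of the positions $x(t)$, for $t\in X$, given by
\begin{equation}\label{eq:line}
x_i(t)=\epsilon_it\quad(i\in S),\qquad x_i(t)=c_i\quad(i\notin S).
\end{equation}
We call $A$ \emph{null} if it sums to $0$ on every line; here we also allow dimension $1$. The perfect magic hypercubes are precisely the sums of a constant and a null hypercube. A subset $Z\subseteq X$ is \emph{symmetric} if $Z=-Z$.

We build normal hypercubes one base-$n$ digit at a time, in the manner of La Hire.

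\begin{lemma}\label{lem:digits}
Suppose that $D_1,\dots,D_d:X^d\to X$ are null and that the map $x\mapsto(D_1(x),\dots,D_d(x))$ is injective. Then $A=\frac{n^d+1}2+\sum_{j=1}^dn^{j-1}D_j$ is a normal perfect magic hypercube.
\end{lemma}

\begin{proof}
The hypercube $A$ is a constant plus a null hypercube. Also $A-1=\sum_jn^{j-1}\bigl(D_j+\frac{n-1}2\bigr)$, and the vector of digits $\bigl(D_j+\frac{n-1}2\bigr)_j$ takes each value in $\{0,\dots,n-1\}^d$ exactly once.
\end{proof}

The following source of cancellation will be used twice.

\begin{lemma}\label{lem:anti}
Let $M$ be a power of $2$ dividing $N$, and let $0<s<M$. If $g:\Z/N\Z\to\C$ satisfies $g(y+N/2)=-g(y)$ for all $y$, then $\sum_{y\in\Z/N\Z}g(c+sy)=0$ for every $c\in\Z/N\Z$.
\end{lemma}

\begin{proof}
Since $M\nmid s$, the number $\gcd(s,N)$ divides $N/2$. Hence $sy_0=N/2$ for some $y_0\in\Z/N\Z$, and the substitution $y\mapsto y+y_0$ changes the sign of the sum.
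\end{proof}

Now suppose that $n$ is even. Define a bijection $h:\Z/n\Z\to X$ by
\[
h(y)=y-\tfrac{n-1}2\quad(0\le y<n/2),\qquad h(y+n/2)=-h(y).
\]
This is the reversal of half of the indices that is familiar from the theory of most-perfect squares~\cite{OB}. It turns the reflection $t\mapsto-t$ into a \emph{translation}. (In \cite{DEE}, by contrast, the reflection becomes a map $y\mapsto c-y$.) For $x\in X^d$, put $y_i=h^{-1}(x_i)$ and
\[
L_0(x)=y_1+\cdots+y_d,\qquad L_j(x)=L_0(x)+y_j\quad(1\le j\le d).
\]
On the line (\ref{eq:line}), each moving $y_i$ equals $y$ or $y+n/2$ according to the sign $\epsilon_i$, where $y=h^{-1}(t)$ runs over $\Z/n\Z$. So for each line and each $j\in\{0,\dots,d\}$, there is a constant $c$ such that
\begin{equation}\label{eq:slope}
L_j(x(t))=c+sy,\qquad\text{where }\ s\in\{|S|,\,|S|+1\}\subseteq\{1,\dots,d+1\}.
\end{equation}
The signs $\epsilon_i$ affect only $c$. This is what allows us to pass below the order $2^d$.

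\section{Hypercubes with distinct entries: Proofs of Theorems~\ref{thm:distinct} and~\ref{thm:corners}}\label{sec:distinct}

\subsection{Relations that hold in every null hypercube}

The center of a $3\times3$ magic square equals the average entry, and the corners of a $4\times4$ magic square add up to the magic sum. These two facts extend to all orders as follows. The case $n=5$ of (a) is Schroeppel's observation~\cite{HAKMEM} that a normal perfect cube of order $5$ has center $63$.

\begin{proposition}\label{prop:relations}
Let $A:X^d\to\C$ be null.
\begin{itemize}
\item[\rm(a)] If $n=2m+1$, then $A(x)=0$ whenever at least $m+1$ coordinates of $x$ are zero.
\item[\rm(b)] Let $n=2m$, $a\in X$, and $x\in\{\pm a\}^d$, and let $B_1,\dots,B_m$ be disjoint nonempty sets of coordinates. Then $A$ sums to zero over the $2^m$ positions obtained from $x$ by choosing some of the sets $B_k$ and negating all coordinates in the chosen sets.
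\end{itemize}
\end{proposition}

\begin{proof}
Write $\one(E)$ for the indicator of a condition $E$.

(a) Choose $m+1$ of the zero coordinates and hold all the other coordinates fixed. This restricts $A$ to a null hypercube $P$ on $X^{m+1}$, and we must show that $P(0,\dots,0)=0$. Consider
\[
\Pi(t_1,\dots,t_{m+1})=\prod_{k=1}^{m+1}\Bigl(1-\one(t_k=0)-\sum_{l=1}^{k-1}\bigl(\one(t_k=t_l)+\one(t_k=-t_l)\bigr)\Bigr).
\]
The elements of $X$ have only $m$ different nonzero absolute values. So for any $(t_1,\dots,t_{m+1})$, there is a first $k$ such that $t_k=0$ or $|t_k|=|t_l|$ for some $l<k$. As the earlier $t_l$ are nonzero and have distinct absolute values, exactly one indicator in the $k$th factor equals $1$. Hence $\Pi$ vanishes identically, and $\sum_t\Pi(t)P(t)=0$.

Now expand the product. For each $k$, a term of the expansion either leaves $t_k$ unconstrained or imposes one equation $t_k=0$, $t_k=t_l$, or $t_k=-t_l$ with $l<k$. Up to sign, the term is the indicator of the solution set of these equations. This set is parametrized by the unconstrained variables, with every other variable equal to $0$ or to plus or minus an unconstrained one. If there is an unconstrained variable, then letting it vary while the other unconstrained variables stay fixed traces out a line. The solution set is then a disjoint union of lines, and contributes $0$ to the sum. Each of the remaining $1\cdot3\cdots(2m+1)$ terms contributes $(-1)^{m+1}P(0,\dots,0)$. Therefore $P(0,\dots,0)=0$.

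(b) Let $P(t_1,\dots,t_m)$ be the value of $A$ at the position whose $i$th coordinate is $(x_i/a)\,t_k$ if $i\in B_k$, and is $x_i$ if $i$ lies in no $B_k$. This substitution takes lines to lines, so $P$ is null on $X^m$. Set $t_0=a$, and consider
\[
\Pi(t_1,\dots,t_m)=\prod_{k=1}^{m}\Bigl(1-\sum_{l=0}^{k-1}\bigl(\one(t_k=t_l)+\one(t_k=-t_l)\bigr)\Bigr).
\]
The $m+1$ nonzero numbers $t_0,\dots,t_m$ have at most $m$ different absolute values, so $\Pi$ vanishes identically as before. Again the terms having an unconstrained variable contribute $0$ to $\sum_t\Pi(t)P(t)$. Any other term is given by choosing an index $l<k$ and a sign for each $k$. For each of the $m!$ choices of indices, the $2^m$ choices of signs yield each point of $\{\pm a\}^m$ exactly once. Thus $(-1)^m\,m!\sum_{t\in\{\pm a\}^m}P(t)=0$, which is the assertion.
\end{proof}

For $v\in\{\pm1\}^d$ and $T\subseteq\{1,\dots,d\}$, let $\chi_T(v)=\prod_{i\in T}v_i$. These characters form an orthogonal basis of the functions on $\{\pm1\}^d$.

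\begin{corollary}\label{cor:fourier}
Let $n$ be even, let $A:X^d\to\C$ be null, and let $a\in X$. Then the function $v\mapsto A(av)$ on $\{\pm1\}^d$ is a linear combination of those $\chi_T$ with $|T|>2d-n$.
\end{corollary}

\begin{proof}
Write $n=2m$, and suppose that $|T|\le2d-2m$. Take the singletons outside $T$ together with $\lfloor|T|/2\rfloor$ disjoint pairs inside $T$. This gives $d-\lceil|T|/2\rceil\ge m$ disjoint sets; let $B_1,\dots,B_m$ be $m$ of them. Negating the coordinates in any one $B_k$ leaves $\chi_T$ unchanged. So $\chi_T$ is constant on each orbit of the group generated by these $m$ negations, while $A(av)$ sums to zero on each orbit by Proposition~\ref{prop:relations}(b). Hence $\sum_vA(av)\chi_T(v)=0$.
\end{proof}

For the existence statements in Theorem~\ref{thm:distinct}, it is enough to show that the complex null hypercubes \emph{separate positions}, i.e., that for any $x\ne x'$ there is a null $A$ with $A(x)\ne A(x')$. Indeed, being null is a system of linear conditions with rational coefficients, so the complex null hypercubes are spanned by the space $V$ of rational ones. Each equation $A(x)=A(x')$ then defines a proper subspace of $V$. A vector space over $\Q$ is not a finite union of proper subspaces, so some $A\in V$ has distinct entries. Clearing denominators and adding a constant makes these entries positive integers.

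\subsection{The order $n$ is even}

Suppose first that $d\ge n-1$, and let $A$ be null. Then $2d-n\ge d-1$, so by Corollary~\ref{cor:fourier} the array of corners of $A$ is a multiple of $\chi_{\{1,\dots,d\}}$. The $2^d\ge4$ corners therefore take at most two values, and the same is true after a constant is added to $A$.

Suppose next that $d\le n-2$. Let $\xi$ be a primitive $n$th root of unity, and put
\[
A_j(x)=\xi^{L_j(x)}\qquad(0\le j\le d).
\]
By (\ref{eq:slope}), the sum of $A_j$ along a line is $\xi^c\sum_y\xi^{sy}$ with $1\le s\le d+1<n$, and this is zero. The ratios $A_j(x)/A_0(x)=\xi^{y_j}$ determine $x$, so these null hypercubes separate positions. This proves Theorem~\ref{thm:distinct} for even $n$.

\medskip\noindent
{\bf The corners.} Let $n=d+2$. Bhargava~\cite[\S2]{Bhargava} shows that the face-magic arrays on $\{\pm1\}^d$ are exactly the linear combinations of the constant function and the $\chi_T$ with $|T|\ge d-1$. Since $2d-n=d-2$, Corollary~\ref{cor:fourier} shows that the corners of a perfect magic hypercube form such a combination.

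Conversely, negating $x_i$ adds $n/2$ to $y_i$. This leaves $A_i$ unchanged and negates every other $A_j$. Hence the corners of $A_0$ form a nonzero multiple of $\chi_{\{1,\dots,d\}}$, and for $j\ge1$ those of $A_j$ form a nonzero multiple of $\chi_{\{1,\dots,d\}\setminus\{j\}}$. Every face-magic array thus arises from a linear combination of $1,A_0,\dots,A_d$. This proves Theorem~\ref{thm:corners}.

\subsection{The order $n$ is odd}

Write $n=2m+1$, so that the condition $n\ge2d-1$ reads $d\le m+1$. If $d\ge m+2$, then by Proposition~\ref{prop:relations}(a) a null hypercube vanishes at all $n$ positions $(0,\dots,0,t)$. So every perfect magic hypercube has a repeated entry.

Suppose that $d\le m+1$. By Newton's identities, the first $m$ power sums of $m$ complex numbers may be prescribed arbitrarily. Choose $\lambda_1,\dots,\lambda_m$ with $\sum_a\lambda_a^s=-\frac12$ for $1\le s\le m$. Define an even function $\eta:X\to\C$ by $\eta(0)=1$ and $\eta(\pm a)=\lambda_a$. Then
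\begin{equation}\label{eq:eta}
\sum_{t\in X}\eta(t)^s=0\qquad(1\le s\le m).
\end{equation}
The function $\eta$ never vanishes. Otherwise it would take between $1$ and $m$ distinct nonzero values, and (\ref{eq:eta}) would be a Vandermonde system forcing the multiplicities of these values to be zero.

For $1\le j\le d$ and $1\le a\le m$, put
\[
A_{j,a}(x)=\bigl(\one(x_j=a)-\one(x_j=-a)\bigr)\prod_{i\ne j}\eta(x_i).
\]
On a line with $j\in S$, this is an odd function of $t$. On a line with $j\notin S$, it is a constant multiple of $\eta(t)^{|S|}$, where $1\le|S|\le d-1\le m$. In both cases its sum is zero, so $A_{j,a}$ is null. The set of pairs $(j,a)$ with $A_{j,a}(x)\ne0$ determines every $|x_j|$, and hence every $\eta(x_j)$. The values $A_{j,a}(x)$ then determine the signs of the nonzero $x_j$. Thus these hypercubes separate positions, and the proof of Theorem~\ref{thm:distinct} is complete.

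\begin{remark}
Proposition~\ref{prop:relations} has an interpretation in invariant theory, which suggested it but is not needed here. Attach to a position $x$ the monomial $\prod_iU_{i,x_i}$ in variables $U_{i,t}$. A line then corresponds to a monomial times the polarized power sum $\sum_t\prod_{i\in S}U_{i,\epsilon_it}$. This power sum is invariant under the Weyl group $W(B_m)$ of permutations of $X$ that commute with negation. From this viewpoint, part (b) is a polarized form of the classical relation $U_1^m=0$ in the coinvariant algebra of the symmetric group $S_m$.
\end{remark}

\section{Normal hypercubes: Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:normal}

\subsection{Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:least}}

Suppose that $n$ is divisible by a power of two $M\ge d+2$. With the notation of Section~\ref{sec:null}, set
\[
D_1(x)=h(L_0(x)),\qquad D_j(x)=h(L_j(x))\quad(2\le j\le d).
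\]
By (\ref{eq:slope}) and Lemma~\ref{lem:anti}, each $D_j$ is null. The values $D_j(x)$ determine $y_j=L_j-L_0$ for $j\ge2$, and then also $y_1=L_0-y_2-\cdots-y_d$. Lemma~\ref{lem:digits} therefore gives a normal perfect magic hypercube, which is (\ref{eq:eight}) when $n=8$ and $d=6$. The ``only if'' assertion in Theorem~\ref{thm:two} follows from Theorem~\ref{thm:distinct}.

There is always a power of $2$ between $d+2$ and $2d+2$, so $\nu(d)\le2d+2$. For $d\ge3$ we have $2d-1\ge d+2$, so Theorem~\ref{thm:distinct} gives $\nu(d)\ge d+2$. Finally, let $d\in\{2^k-3,2^k-2\}$ with $k\ge3$. Then the least even number that is at least $d+2$ is $2^k$, while $2d-1>2^k$. Hence $\nu(d)=2^k$, proving Corollary~\ref{cor:least}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

A classical recipe for magic squares of doubly even order is to write down the numbers in their natural order and then complement half of them. In our coordinates, this amounts to taking $D_j(x)=G(x)\,x_j$ for a suitable null $G$ with values $\pm1$. We modify the recipe in two ways. First, an odd number of signs cannot add up to zero, so for odd $n$ we use sixth roots of unity. Second, we allow $G$ to depend on the digit $j$.

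For the rest of this section and the next, we put
\[
(w,\mu)=\begin{cases}(4,\ \{\pm1\})&\text{if $n$ is even},\\[2pt](24,\ \{\pm1,\pm\omega,\pm\omega^2\})&\text{if $n$ is odd},\end{cases}
\]
where $\omega$ is a primitive cube root of unity. We write
\[
n=wq+r\quad(0\le r<w),\qquad e=d-1 .
\]
The hypothesis of Theorem~\ref{thm:main} says that $q\ge2d^2$, and we assume this from now on.

The first lemma attaches a permutation of $X$ to each element of $\mu$, in a manner that respects linear relations.

\begin{lemma}\label{lem:classes}
There exist a function $z:X\to\C$ and a partition of $X$ into symmetric sets, called \emph{classes}, with the following properties.
\begin{itemize}
\item[\rm(a)] The classes are a set $Y$ of size $r$ $($possibly empty$)$ and sets $C_u^+,C_u^-$ of size $w/2$, for $u\in\Z/q\Z$.
\item[\rm(b)] For every $\zeta\in\mu$, the map $t\mapsto\re(\zeta z(t))$ takes each class bijectively onto itself.
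\end{itemize}
\end{lemma}

We fix such a partition and function, and set $Q_u=C_u^+\cup C_u^-$. The second lemma supplies a null hypercube with entries in $\mu$ that depends only on the class of each coordinate, except when that coordinate falls in a small window of our choice.

\begin{lemma}\label{lem:key}
Let $W\subset\Z/q\Z$ have $2e$ elements. Then there exists a null hypercube $G_W:X^e\to\mu$ with the following property. Suppose that $x_i$ and $x_i'$ lie in the same class for every $i$, and that $G_W(x)\ne G_W(x')$. Then there is an $i$ such that $x_i\ne x_i'$ and $x_i\in\bigcup_{u\in W}Q_u$.
\end{lemma}

We postpone both proofs to Section~\ref{sec:lemmas} and deduce Theorem~\ref{thm:main}. For $t\in Q_u$ let $u(t)=u$, and for $t\in Y$ let $u(t)=0$. For $u\in\Z/q\Z$, let $G_u$ be the hypercube given by Lemma~\ref{lem:key} for the window
\[
W_u=\{u+1,u+2,\dots,u+2e\}.
\]
Note that $u\notin W_u$, because $q>2e$. For $x\in X^d$, let $x^{(j)}\in X^e$ be obtained by deleting the $j$th coordinate, and define
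\begin{equation}\label{eq:digits}
D_j(x)=\re\Bigl(G_{u(x_j)}\bigl(x^{(j)}\bigr)\,z(x_j)\Bigr)\qquad(1\le j\le d).
\end{equation}
By Lemma~\ref{lem:classes}(b), $D_j(x)$ is an element of $X$ in the same class as $x_j$. We verify the two hypotheses of Lemma~\ref{lem:digits}.

\medskip\noindent
{\bf Each digit is null.} Consider a line $x(t)$ with moving set $S$. If $j\notin S$, then $x_j$ is constant and $x(t)^{(j)}$ traces out a line in $X^e$. The sum of (\ref{eq:digits}) along the line is then zero, because $G_{u(x_j)}$ is null.

If $j\in S$, we sum over the $t$ in one class $C$ at a time. As $C$ is symmetric, all the moving coordinates stay in $C$, and $u(x_j(t))$ is a constant $u$. The class $C$ is either $Y$ or a subset of $Q_u$, so it is disjoint from $\bigcup_{u'\in W_u}Q_{u'}$. By Lemma~\ref{lem:key}, $G_u(x(t)^{(j)})$ therefore has the same value $\zeta$ for all $t\in C$. Lemma~\ref{lem:classes}(b) now gives
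\[
\sum_{t\in C}D_j(x(t))=\sum_{t\in C}\re\bigl(\zeta z(\epsilon_jt)\bigr)=\sum_{t\in C}t=0 .
\]

\noindent
{\bf The digits determine the position.} Suppose that $D_j(x)=D_j(x')$ for all $j$. Then $x_j$ and $x_j'$ lie in the same class for all $j$, and in particular $u(x_j)=u(x'_j)$. Assume for a contradiction that the set $J=\{j:x_j\ne x_j'\}$ is nonempty.

Let $j\in J$ and $u=u(x_j)$. Each map $t\mapsto\re(\zeta z(t))$ is injective, so we must have $G_u(x^{(j)})\ne G_u(x'^{(j)})$. By Lemma~\ref{lem:key}, there is then an $i\in J$ with $u(x_i)\in W_u$, that is,
\[
u(x_i)-u(x_j)\in\{1,\dots,2e\}\pmod q .
\]
Choosing one such $i$ for each $j$ defines a map $J\to J$, and this map has a cycle of length at most $d$. Adding the differences around the cycle shows that $q$ divides an integer between $1$ and $2ed$. This is impossible, since $q\ge2d^2>2ed$. Hence $x=x'$.

\medskip
Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:digits}, once Lemmas~\ref{lem:classes} and~\ref{lem:key} are established.

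\section{Proofs of the two lemmas}\label{sec:lemmas}

\subsection{The First Lemma}

If $n$ is even, then $X$ consists of $n/2$ pairs $\{\pm t\}$, and $r\in\{0,2\}$. We take $z(t)=t$ and use these pairs as the classes, with $Y$ empty if $r=0$.

For odd $n$ we need the following case of the existence theorem for Langford sequences, due to Bermond, Brouwer, and Germa~\cite{BBG} and Simpson~\cite{Simpson}.

\begin{quote}\itshape
Let $\delta\ge1$, and let $\ell\ge2\delta-1$ be divisible by $4$. Then $\{1,\dots,2\ell\}$ can be partitioned into $\ell$ pairs whose differences are $\delta,\delta+1,\dots,\delta+\ell-1$.
\end{quote}

\noindent
Adding $\delta+\ell-1$ to both members of each pair and adjoining their difference, we obtain a partition of $\{\delta,\dots,\delta+3\ell-1\}$ into $\ell$ triples of the form $\{a,b,a+b\}$.

Write $r=2k+1$, so that $0\le k\le11$ and $X=\{-(k+12q),\dots,k+12q\}$. Let $Y=\{-k,\dots,k\}$. Since $q\ge8$, we may apply the theorem with $\delta=k+1$ and $\ell=4q$. This partitions $X\setminus Y$ into $4q$ symmetric sets $\{\pm a,\pm b,\pm(a+b)\}$ of size $6$. Joining these two at a time gives the $2q$ classes $C_u^\pm$ of size $12$.

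We next define permutations $\pi_0,\pi_1,\pi_2$ of $X$ that preserve each class and satisfy
\begin{equation}\label{eq:kotzig}
\pi_0(t)+\pi_1(t)+\pi_2(t)=0\qquad(t\in X).
\end{equation}
Let $\pi_0$ be the identity. Each of our sets of size $6$ is the union of two triples with sum zero, namely $\{a,b,-a-b\}$ and its negative. On each such triple, let $\pi_1$ be a $3$-cycle and let $\pi_2=\pi_1^2$. On $Y$ we use the standard three-rowed Kotzig array:
\[
\bigl(\pi_1(t),\pi_2(t)\bigr)=\begin{cases}(t+k,\ -2t-k)&\text{if }-k\le t\le0,\\[2pt](t-k-1,\ -2t+k+1)&\text{if }1\le t\le k.\end{cases}
\]
In the two cases, $\pi_1$ runs over $\{0,\dots,k\}$ and $\{-k,\dots,-1\}$, while $\pi_2$ runs over the elements of $Y$ congruent to $k$ and to $k+1$ modulo $2$. So both are permutations of $Y$, and (\ref{eq:kotzig}) holds.

Finally, put $z=\frac23\bigl(\pi_0+\omega^{-1}\pi_1+\omega^{-2}\pi_2\bigr)$. For $l\in\{0,1,2\}$, relation (\ref{eq:kotzig}) gives
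\[
\re(\pm\omega^lz)=\pm\tfrac23\Bigl(\pi_l-\tfrac12\sum_{l'\ne l}\pi_{l'}\Bigr)=\pm\pi_l .
\]
As the classes are symmetric, each of these six maps permutes every class. This proves Lemma~\ref{lem:classes}.

\subsection{The Second Lemma}

Let $M$ be the least power of $2$ greater than $e$, so that $2\le M\le2e$. Fix a function $g:\Z/M\Z\to\{\pm1\}$ with $g(y+M/2)=-g(y)$.

If $Y$ were empty and $q$ were a multiple of $M$, the lemma would be easy. We would divide the sets $Q_u$ into teams of size $M$, label the members of each team by $\Z/M\Z$, and apply $g$ to the sum of the labels of the coordinates. The result would be null by Lemma~\ref{lem:anti}. In general, something is left over. Our remedy is to form the teams gradually, in a way that depends on the position. The sets not yet in a team will supply their own cancellation at the first moving coordinate of a line.

\medskip\noindent
{\bf Two auxiliary functions.} Define $\sigma:X\setminus Y\to\{\pm1\}$ to be $+1$ on each $C_u^+$ and $-1$ on each $C_u^-$. We also choose $\theta:X\setminus Y\to\mu$ so that, for every $u$,
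\begin{equation}\label{eq:sums}
\sum_{t\in Q_u}\sigma(t)=0,\qquad\sum_{t\in Q_u}\theta(t)=-r .
\end{equation}
Such a $\theta$ exists. If $n$ is even, we need four signs with sum $0$ or $-2$. If $n$ is odd, we use $\omega$ and $\omega^2$ once each, along with $22$ signs whose sum is $1-r$, an even number between $-22$ and $0$.

\medskip\noindent
{\bf The construction.} Fix a linear ordering of the index set $\Z/q\Z$. Given $x\in X^e$, we perform steps $i=1,\dots,e$. Step $i$ produces a factor $\gamma_i\in\mu$, a residue $\rho_i\in\Z/M\Z$, and a \emph{team} $T_i$, which is a list of $M$ distinct indices. The members of a team carry the \emph{labels} $0,1,\dots,M-1$ in the order listed. An index is \emph{free} at step $i$ if it belongs to none of $T_1,\dots,T_{i-1}$.

At step $i$, let $a_i$ be the first free index in $W$. Exactly one of the following four cases holds, and it determines $\gamma_i$ and $\rho_i$.
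\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c}
Case&Location of $x_i$&$\gamma_i$&$\rho_i$\\\hline
1&$x_i\in Q_u$, where $u$ is not free&$1$&the label of $u$\\
2&$x_i\in Y$&$1$&$0$\\
3&$x_i\in Q_{a_i}$&$\theta(x_i)$&$0$\\
4&$x_i\in Q_u$, where $u$ is free and $u\ne a_i$&$\sigma(x_i)$&$0$
\end{tabular}
\end{center}
The team $T_i$ begins with $a_i$, which thus has label $0$. In Case 4 it continues with $u$, which thus has label $1$. In every case, it is then filled up to size $M$ with the first free indices outside $W$ that are not already on the list.

We never run out of indices. Each team has at most two members in $W$, and $|W|=2e$. Each team has at most $M-1$ members outside $W$, and $e(M-1)\le e(2e-1)\le q-2e$. After the last step, we define
\[
G_W(x)=\gamma_1\gamma_2\cdots\gamma_e\;g(\rho_1+\rho_2+\cdots+\rho_e)\in\mu .
\]

\noindent
{\bf Dependence on the coordinates.} The cases that occur, the teams, and the residues $\rho_i$ are determined by the classes of $x_1,\dots,x_e$. So is each $\gamma_i$, except in Case 3, where $\gamma_i=\theta(x_i)$ and $x_i\in Q_{a_i}$ with $a_i\in W$. This proves the second assertion of Lemma~\ref{lem:key}.

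\medskip\noindent
{\bf The hypercube $G_W$ is null.} We use the following feature of the construction:
\begin{itemize}
\item[$(*)$] Given $T_1,\dots,T_{i-1}$, the team $T_i$ is the same in Cases 1, 2, and 3, whatever $x_i$ may be. In Case 4 it depends on $x_i$ only through $u$.
\end{itemize}
Consider a line $x(t)$ in $X^e$ with moving set $S$, and let $s$ be the least element of $S$. The first $s-1$ coordinates are constant, so $T_1,\dots,T_{s-1}$ and $a_s$ do not depend on $t$. We may therefore partition $X$ into sets $Z$ of the three types listed below. Since $Y$ and the $Q_u$ are symmetric, every moving coordinate $\epsilon_it$ lies in the same one of these sets as $t$ does. This lets us identify the case that occurs at each step in $S$.
\begin{itemize}
\item[(i)] $Z=\bigcup_{u\in T_l}Q_u$ for some $l<s$. If $t\in Q_u\subset Z$, then every step $i\in S$ falls under Case 1, with $\rho_i$ equal to the label of $u$.
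\item[(ii)] $Z=Y\cup Q_{a_s}$. If $t\in Y$, then every step in $S$ falls under Case 2. If $t\in Q_{a_s}$, then step $s$ falls under Case 3, and every later step in $S$ falls under Case 1. As $a_s$ has label $0$, we have $\rho_i=0$ for all $i\in S$ in both situations.
\item[(iii)] $Z=Q_u$, where $u$ is free at step $s$ and $u\ne a_s$. If $t\in Z$, then step $s$ falls under Case 4 with this $u$, and every later step $i\in S$ falls under Case 1, with $\rho_i=1$.
\end{itemize}

Fix one of these sets $Z$. We claim that each team $T_i$ is the same for all $t\in Z$. Suppose that this holds for $T_1,\dots,T_{i-1}$. If $i\notin S$, it holds for $T_i$ because $x_i$ is constant. If $i\in S$, it holds for $T_i$ by $(*)$ and the list above. The claim follows by induction.

Consequently, the factors $\gamma_i$ and residues $\rho_i$ with $i\notin S$ are also the same for all $t\in Z$. Write $\Gamma=\prod_{i\notin S}\gamma_i$ and $c=\sum_{i\notin S}\rho_i$; these may depend on $Z$, but not on $t\in Z$. We obtain
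\[
\sum_{t\in Z}G_W(x(t))=
\begin{cases}
\displaystyle\ \Gamma\,w\sum_{y\in\Z/M\Z}g\bigl(c+|S|\,y\bigr)&\text{in type (i)},\\[18pt]
\displaystyle\ \Gamma\,g(c)\Bigl(r+\sum_{t\in Q_{a_s}}\theta(\epsilon_st)\Bigr)&\text{in type (ii)},\\[18pt]
\displaystyle\ \Gamma\,g\bigl(c+|S|-1\bigr)\sum_{t\in Q_u}\sigma(\epsilon_st)&\text{in type (iii)}.
\end{cases}
\]
The first expression vanishes by Lemma~\ref{lem:anti}, since $0<|S|\le e<M$. The other two vanish by (\ref{eq:sums}) and the symmetry of the sets $Q_u$. Adding over all $Z$, we conclude that $G_W$ sums to zero along the line.

This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:main}.

\section{Further Remarks and Future Directions}\label{sec:future}

\subsection{Broken diagonals}

The exponential barrier is real if the broken diagonals are included, as Planck~\cite{Planck} found. Here is a short explanation. Identify the grid with $(\Z/n\Z)^d$ in the usual way, and suppose that $A\ne0$ sums to zero along every toroidal line in every nonzero direction $\delta\in\{0,\pm1\}^d$. Let $\kappa\in(\Z/n\Z)^d$ be a frequency at which the Fourier transform of $A$ does not vanish. Then $\kappa\cdot\delta\ne0$ for every such $\delta$, since otherwise the corresponding character would be constant on the lines in direction $\delta$. So the $2^d$ subset sums of $\kappa_1,\dots,\kappa_d$ are distinct modulo $n$, and $n\ge2^d$. Corollary~\ref{cor:least} thus shows that the two meanings of ``perfect'' in the literature lead to smallest orders of entirely different sizes, one linear and one exponential in the dimension.

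\subsection{The remaining orders}

For normal hypercubes, our results leave at most $48d^2$ orders undecided in dimension $d$. These are the orders allowed by Theorem~\ref{thm:distinct} but covered by neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:two}. The square in Theorem~\ref{thm:main} enters twice: Lemma~\ref{lem:key} uses $d-1$ teams of size about $d$, and Section~\ref{sec:mainproof} needs room for $d$ windows of size about $2d$. We have not tried to optimize the constants, but we expect that lowering the exponent will take a new idea. We close with three questions.

\begin{itemize}
\item Is there an absolute constant $C$ such that a normal perfect magic hypercube of dimension $d$ exists for every order $n\ge Cd$?
\item Does a normal one exist for every pair $(n,d)$ allowed by Theorem~\ref{thm:distinct}? The tesseracts of orders $6$ and $7$ are natural test cases.
\item Can the normal perfect magic hypercubes of the extreme order $d+2$ be classified? Theorem~\ref{thm:corners} and Bhargava's parametrization of the face-magic arrays provide a first step, by describing their corners.
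\end{itemize}

\end{document}
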